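\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{alphacor}[alphathm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\mathbin{\triangleright}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
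\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Classification of free Araki--Woods factors of uncountable multiplicity and of standard inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the free Araki--Woods factors $\Gamma(\mu,\kappa)$ of uncountable multiplicity $\kappa$ up to isomorphism, for every spectral measure $\mu$. The complete invariant consists of $\kappa$ and an explicit measure class, obtained by saturating $\mu$ under translations. The same class is a complete invariant for the separable inclusions $\Gamma(\mu,\aleph_0)\subset\Gamma(\mu,\aleph_0)*\Gamma(\mu,\aleph_0)$. Nothing is assumed about the spectral type, and isomorphisms are not required to preserve the states. For mixing representations the invariant is the singular part of $\mu$, together with the presence or absence of an absolutely continuous part. The corresponding problem for a single factor with separable predual is not settled here.
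\end{abstract}

\section*{Introduction}

Shlyakhtenko's free Araki--Woods factors \cite{Shl97} are the type III counterparts of the free group factors. They are built from orthogonal representations of $\R$. We write $\Gamma(\mu,\kappa)$ for the one whose representation has spectral measure $\mu$, a symmetric probability measure on $\R$, and constant multiplicity $\kappa$. It carries a distinguished state, the \emph{free quasi-free state}. The paper that introduced these factors also classified the almost periodic ones.

\begin{thm*}[{\cite{Shl97}}]
Let $\mu$ and $\nu$ be purely atomic and different from $\delta_0$, and let $\kappa$ and $\kappa'$ be countable. Then $\Gamma(\mu,\kappa)\cong\Gamma(\nu,\kappa')$ if and only if the atoms of $\mu$ and of $\nu$ generate the same subgroup of $\R$.
\end{thm*}

Building on work of Houdayer \cite{Hou07}, Hartglass and Nelson \cite{HN18} showed that these factors account for the diffuse part of every non-tracial free product of finite-dimensional algebras, and of many infinite-dimensional ones. Their tool in infinite dimensions is the notion of a \emph{standard embedding}. The basic example is the inclusion of a free Araki--Woods factor into its free product with another one.

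Much less is known when $\mu$ has a continuous part. Some of the factors can be distinguished by Connes' $\tau$-invariant or by the free entropy of the continuous core \cite{Shl04,Hay18}. Houdayer, Shlyakhtenko and Vaes proved the following rigidity theorem.

\begin{thm*}[{\cite[Theorem A]{HSV19}}]
Let $\kappa$ and $\kappa'$ be countable, and assume that $\nu$ has an atom different from $0$. If $\Gamma(\mu,\kappa)\cong\Gamma(\nu,\kappa')$, then some isomorphism preserves the free quasi-free states. In particular, the joint measure classes $\bigvee_{k\geq1}\mu^{*k}$ and $\bigvee_{k\geq1}\nu^{*k}$ agree.
\end{thm*}

\noindent
This gave a complete classification when, in addition, the continuous parts satisfy $\mu_c*\mu_c\ll\mu_c$. In the opposite direction, Chakraborty \cite{Cha26} showed that all absolutely continuous representations give the same separable factor. Adapting an approximation argument from the solution of the free group factor problem \cite{Ope26}, he also showed that adding a one-dimensional trivial summand does not change this factor. As was observed in \cite{HSV19}, the general problem has lacked even a conjectural answer.

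\begin{quest*}
Which invariant of $\mu$ determines $\Gamma(\mu,\kappa)$ up to isomorphism?
\end{quest*}

\noindent
An answer valid for all $\mu$ has to overcome three obstacles:
\begin{itemize}
\item when $\mu$ has no atoms, the method of \cite{HSV19} does not relate the two states, and by \cite{Cha26} isomorphisms need not respect them;
\item even if the states are preserved, the spectral type of the modular operator does not distinguish $\mu$ from $\mu+\mu*\mu$;
\item the isomorphisms above all use atoms or Lebesgue measure.
\end{itemize}

In this paper we answer the question for every $\mu$ and every uncountable $\kappa$. Put $\ip{\mu}=\sum_{k\geq0}2^{-k}\mu^{*k}$. The \emph{saturation} of $\mu$ is the measure class $\ol\mu$ characterized by
\[
\gamma\perp\ol\mu\qquad\Longleftrightarrow\qquad \gamma\perp\delta_s*\mu\quad\text{for $\ip\mu$-almost every }s\in\R,
\]
for all finite measures $\gamma$ on $\R$ (see Subsection~\ref{subsec:translates}). It lies between $\mu$ and the joint measure class.

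\begin{alphathm}\label{thm:A}
Let $\mu$ and $\nu$ be symmetric probability measures on $\R$, and let $\kappa$ and $\kappa'$ be uncountable cardinals. Then
\[
\Gamma(\mu,\kappa)\cong\Gamma(\nu,\kappa')\qquad\Longleftrightarrow\qquad\kappa=\kappa'\ \text{ and }\ \ol\mu\sim\ol\nu.
\]
In that case the isomorphism can be chosen to preserve the free quasi-free states.
\end{alphathm}

We deduce this from a theorem about separable algebras. By the \emph{standard inclusion} of $\mu$ we mean the inclusion of the first free factor $\Gamma(\mu,\aleph_0)\subset\Gamma(\mu,\aleph_0)*\Gamma(\mu,\aleph_0)$. An isomorphism of inclusions is a $*$-isomorphism of the larger algebras that maps one subalgebra onto the other. It is not required to preserve any state.

\begin{alphathm}\label{thm:B}
For symmetric probability measures $\mu$ and $\nu$ on $\R$, the following are equivalent:
\begin{enumerate}[\normalfont(1)]
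\item the standard inclusions of $\mu$ and $\nu$ are isomorphic;
\item $\ol\mu\sim\ol\nu$;
\item there is a state-preserving isomorphism $\Gamma(\mu,\aleph_0)\cong\Gamma(\nu,\aleph_0)$.
\end{enumerate}
\end{alphathm}

For the measures classified in \cite{Shl97} and \cite{HSV19}, the saturation reduces to the invariants found there (see Remark~\ref{rem:examples}). It is also easy to compute when the representation is mixing, that is, when $\mu$ is a \emph{Rajchman} measure: its Fourier transform vanishes at infinity.

\begin{alphacor}\label{cor:C}
Let $\mu$ and $\nu$ be symmetric Rajchman probability measures, and let $\kappa$ be uncountable. Then $\Gamma(\mu,\kappa)\cong\Gamma(\nu,\kappa)$ if and only if the singular parts of $\mu$ and $\nu$ are equivalent and their absolutely continuous parts are both zero or both nonzero. The same criterion classifies their standard inclusions.
\end{alphacor}

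In particular the joint measure class is not a complete invariant. If $\mu$ is singular and Rajchman and $\mu*\mu\not\ll\mu$, then $\mu$ and $\frac12(\mu+\mu*\mu)$ have the same joint class but give non-isomorphic factors.

We do not classify the separable factors $\Gamma(\mu,\aleph_0)$ themselves up to abstract isomorphism. For these, Theorem~\ref{thm:B} shows that $\ol\mu\sim\ol\nu$ is sufficient, and that it is necessary as soon as some isomorphism respects a standard inclusion (see Remark~\ref{rem:separable}). In the tracial setting, non-separable free products were previously classified by Boutonnet, Drimbe, Ioana and Popa \cite{BDIP24}, with different methods.

The main work is the implication (1)$\Rightarrow$(2) in Theorem~\ref{thm:B}. An isomorphism gives two free product decompositions of one algebra $M$ over one subalgebra $N$, and so two ways of writing vectors in $L^2(M)$ as words. The Connes cocycle of the two states lies in $N$. Consequently the left creation operators of the first decomposition and the right creation operators of the second are covariant for a single group, the relative modular group. We follow a generator of the second decomposition through a word of the first, one letter at a time. Each step produces a measure on the plane of two frequencies $(x,y)$. This measure is absolutely continuous with respect to a product measure both in the coordinates $(x,y)$ and in the coordinates $(x,x+y)$ or $(y,x+y)$, and that is precisely a relation between translates. These measures depend continuously on the vectors in total variation, so no regularity of the isomorphism is needed. We never conjugate the two states. The frequencies of the cocycle, which appear at both ends of the word, are cancelled by a separate argument.

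The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, recalls the results we use, and develops a calculus of translates of measures. Section~\ref{sec:rigidity} proves that a standard inclusion remembers the saturation. Section~\ref{sec:classification} shows that $\Gamma(\mu,\aleph_0)$ absorbs the saturation of $\mu$, and proves the three results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Inner products are linear in the first variable, states are faithful and normal, and measures are finite Borel measures. We use the following conventions.
\begin{itemize}
\item $\check\alpha$ is the image of a measure $\alpha$ on $\R$ under $s\mapsto-s$. The coordinates on $\R^2$ are $x$ and $y$. The \emph{law} of a function under a complex measure $m$ is the image of $|m|$.

\item For a strongly continuous unitary group $\int e^{its}\,dE(s)$ we write $E(A)$ for the spectral projections, whichever group is meant. The \emph{spectral measure} of a vector $v$ is $A\mapsto\|E(A)v\|^2$, and $v$ has \emph{compact spectrum} if this measure has compact support. Tensor products carry the product group. A map intertwining two such groups is called \emph{equivariant}.

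\item For states $\vphi,\psi$ on $M$, we write $\Om_\vphi,\Om_\psi$ for their vectors in the standard form $L^2(M)$, and $S_{\psi,\vphi}=J\Delta_{\psi,\vphi}^{1/2}$ for the closure of $a\Om_\vphi\mapsto a^*\Om_\psi$. If $u_t=[D\psi:D\vphi]_t$, then (see \cite[Chapter VIII]{Tak03})
\begin{equation}\label{eq:modular}
\Delta_{\psi,\vphi}^{it}=u_t\Delta_\vphi^{it},\qquad
\Delta_{\vphi,\psi}^{it}=J\Delta_{\psi,\vphi}^{it}J=Ju_tJ\Delta_\vphi^{it}=u_t^*\Delta_\psi^{it}.
\end{equation}
\end{itemize}

\subsection{Free Araki--Woods factors}

We recall the construction from \cite{Shl97}. Let $\mu$ be a symmetric probability measure and $I$ a set of cardinality $\kappa$. On $H=L^2(\mu;\ell^2(I))$ put
\[
(U_t\eta)(s)=e^{its}\eta(s),\qquad(J\eta)(s)=\ol{\eta(-s)},\qquad(S\eta)(s)=e^{-s/2}\,\ol{\eta(-s)}.
\]
Let $\ell(\eta)$ and $r(\eta)$ be the left and right creation operators on the full Fock space of $H$. Then $\Gamma(H)=\Gamma(\mu,\kappa)$ is generated by the operators
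\[
X(\eta)=\ell(\eta)+\ell(S\eta)^*,
\]
where $\eta$ has compact spectrum. Its commutant is generated by the operators $X'(\eta)=r(\eta)+r(S^*\eta)^*$. The free quasi-free state $\vphi$ is given by the vacuum vector $\Om$, and $\Delta_\vphi^{it}=\bigoplus_kU_t^{\ot k}$, which has spectral type $\ip\mu$. Up to state-preserving isomorphism, $\Gamma(\mu,\kappa)$ depends only on $\kappa$ and the class of $\mu$. Direct sums of representations give free products.

For $f=\eta_1\ot\cdots\ot\eta_k$, with letters of compact spectrum, the \emph{Wick word}
\[
X(f)=\sum_{j=0}^k\ell(\eta_1)\cdots\ell(\eta_j)\,\ell(S\eta_{j+1})^*\cdots\ell(S\eta_k)^*
\]
is the element of $\Gamma(H)$ with $X(f)\Om=f$. The right Wick word $X'(f)\in\Gamma(H)'$ is defined symmetrically. Wick words span a weakly dense $*$-subalgebra. Estimating each of the $k+1$ terms by a Hilbert--Schmidt norm gives the Haagerup inequality
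\begin{equation}\label{eq:haagerup}
\|X(f)\|\leq(k+1)e^{kR/2}\|f\|\qquad\text{for }f\in(E([-R,R])H)^{\ot k}.
\end{equation}

For any von Neumann algebra $N$ with a state $\vphi$, the free product $(N,\vphi)*\Gamma(H)$ is in standard form on
\begin{equation}\label{eq:words}
\bigoplus_{k\geq0}L^2(N)\ot(H\ot L^2(N))^{\ot k}.
\end{equation}
We call the copies of $H$ \emph{letters} and the copies of $L^2(N)$ \emph{coefficients}. The algebra $N$ acts on the first coefficient and $JNJ$ on the last. The operators $X(\eta)$ are given by the same formula as before, where now
\[
\ell(\eta)v=\Om_\vphi\ot\eta\ot v,\qquad r(\eta)v=v\ot\eta\ot\Om_\vphi.
\]
The modular group acts by $U_t$ on each letter and by $\Delta_\vphi^{it}$ on each coefficient.

The next lemma is standard. We include the short proof.

\begin{lem}\label{lem:irreducible}
Let $N\subset M$ be the standard inclusion of $\mu$, and let $\vphi$ be the free quasi-free state on $M$. Then $N'\cap M=\C$, and the centralizer $M^\vphi$ is a factor.
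\end{lem}

\begin{proof}
Fix a nonzero elementary tensor $f$, of positive length, of compactly supported functions in $L^2(\mu)$. Let $f_1,f_2,\ldots$ be its copies in distinct coordinates belonging to $N$. Suppose that $a\in M$ commutes with every $X(f_i)$, and put $w=(a-\vphi(a))\Om$. Then $X(f_i)w=X'(f_i)w$. The terms that contain an annihilation operator tend to $0$ as $i\to\infty$, so $\|f_i\ot w-w\ot f_i\|\to0$. Since $w\perp\Om$, we also have $\ip{f_i\ot w,w\ot f_i}\to0$. Thus $w=0$ and $a$ is a scalar.

This proves that $N'\cap M=\C$. If $\mu$ has no atoms, then $M^\vphi=\C$. If $s$ is an atom, take $f=1_{\{-s\}}\ot1_{\{s\}}$. Then $X(f_i)\in M^\vphi$, so the center of $M^\vphi$ is trivial.
\end{proof}

\subsection{Results from the literature}

We will use three known results. The first is due to Connes.

\begin{lem}[{\cite[Th\'eor\`eme 1.5.5 and Lemme 1.4.4]{Con73}}]\label{lem:connes}
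If $N'\cap M=\C$, there is at most one faithful normal conditional expectation $E_N\colon M\to N$. For states $\vphi,\psi$ on $N$ one has $[D(\psi\circ E_N):D(\vphi\circ E_N)]_t=[D\psi:D\vphi]_t\in N$.
\end{lem}

The second lets us change the base of a free product. It plays a similar role in \cite{HN18}.

\begin{prop}[{\cite[Proposition 4.1]{Hou07}}]\label{prop:amalgam}
Let $N\subset P$ have a $\vphi$-preserving conditional expectation, and let $(A,\chi)$ be a von Neumann algebra with a state. With respect to the canonical expectations onto $N$,
\[
(P,\vphi)*(A,\chi)=P*_N\big((N,\vphi)*(A,\chi)\big).
\]
\end{prop}

The third says that $(N,\vphi)*\Gamma(H)$ depends only on its space of one-letter words. This principle goes back to the operator-valued semicircular systems of \cite{Shl99}; see also \cite{KW24}. On $L^2(N)\ot H\ot L^2(N)$ put $\cJ(a\ot\eta\ot b)=Jb\ot J\eta\ot Ja$.

\begin{lem}[{\cite[Lemma 3.2]{Cha26}}]\label{lem:lifting}
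Let $N$ have separable predual, and let $H_1,H_2$ be complexifications of separable orthogonal representations of $\R$. Suppose there is an $N$-$N$-bimodular unitary
\[
L^2(N)\ot H_1\ot L^2(N)\to L^2(N)\ot H_2\ot L^2(N)
\]
that intertwines the operators $\cJ$ and the groups $\Delta_\vphi^{it}\ot U_t\ot\Delta_\vphi^{it}$. Then there is a state-preserving isomorphism $(N,\vphi)*\Gamma(H_1)\cong(N,\vphi)*\Gamma(H_2)$.
\end{lem}

\subsection{Translates of measures}\label{subsec:translates}

We say that several real Borel functions are \emph{quasi-independent} under a complex measure $m$ if their joint law is absolutely continuous with respect to some product measure. The joint law is then absolutely continuous with respect to the product of its marginals. For given functions, the measures with this property form a subspace that is closed in total variation. The property passes from $m$ to every $m'\ll m$.

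\begin{defn}
Let $\alpha,\beta$ be measures on $\R$. Take the joint law of $(x,x+y)$ under $\alpha\times\beta$, and keep the part that is absolutely continuous with respect to $\alpha\times(\alpha*\beta)$. We denote the second marginal of this part by $\alpha\tl\beta$. The \textbf{saturation} of a symmetric probability measure $\mu$ is the class of $\ol\mu=\ip\mu\tl\mu$.
\end{defn}

The part that we keep is the image of $(\alpha\times\beta)|_G$ for a Borel set $G=G(\alpha,\beta)\subset\R^2$. Under this restricted measure, $x$ and $x+y$ are quasi-independent and $x+y$ has law $\alpha\tl\beta$.

\begin{lem}\label{lem:calculus}
Let $\alpha,\alpha',\beta,\gamma$ be measures on $\R$.
\begin{enumerate}[\normalfont(1)]
\item If $m\ll\alpha\times\beta$, and $x$ and $x+y$ are quasi-independent under $m$, then the law of $x+y$ under $m$ is absolutely continuous with respect to $\alpha\tl\beta$.
\item $\gamma\perp\alpha\tl\beta$ if and only if $\gamma\perp\delta_s*\beta$ for $\alpha$-almost every $s$.
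\item $\alpha'\tl(\alpha\tl\beta)\sim(\alpha'*\alpha)\tl\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The joint law of $(x,x+y)$ under $m$ is absolutely continuous with respect to the product of its marginals, hence with respect to $\alpha\times(\alpha*\beta)$. So $m$ is carried by $G(\alpha,\beta)$.

(2) The joint law of $(x,x+y)$ under $\alpha\times\beta$ is $\int\delta_s\times(\delta_s*\beta)\,d\alpha(s)$. It is singular to $\alpha\times\gamma$ if and only if $\gamma\perp\delta_s*\beta$ for $\alpha$-almost every $s$. It fails to be singular to $\alpha\times\gamma$ exactly when there is a nonzero $m\ll\alpha\times\beta$ under which $x$ and $x+y$ are quasi-independent and the law of $x+y$ is absolutely continuous with respect to $\gamma$. By (1) and the definition, such an $m$ exists if and only if $\gamma\not\perp\alpha\tl\beta$.

(3) Give $\R^3$ the measure $\alpha'\times\alpha\times\beta$ and coordinates $(x',x,y)$. Put $z=x+y$ and $w=x'+z$.

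First restrict to the set where $(x,y)\in G(\alpha,\beta)$ and $(x',z)\in G(\alpha',\alpha\tl\beta)$. Then $w$ has law $\alpha'\tl(\alpha\tl\beta)$. The first condition makes $x',x,z$ quasi-independent, and the second then makes $x',x,w$ quasi-independent. Hence $x'+x$ and $w$ are quasi-independent. By (1), the law of $w$ is absolutely continuous with respect to $(\alpha'*\alpha)\tl\beta$.

Now restrict instead to the set where $(x'+x,y)\in G(\alpha'*\alpha,\beta)$. Then $w$ has law $(\alpha'*\alpha)\tl\beta$. The conditional law of $w$ given $(x',x)$ depends only on $x'+x$, so $x',x,w$ are quasi-independent. Hence $x$ and $z=w-x'$ are quasi-independent, and (1) shows that the law of $z$ is absolutely continuous with respect to $\alpha\tl\beta$. Both $x',z$ and $x',w$ are quasi-independent pairs. A second application of (1) shows that the law of $w$ is absolutely continuous with respect to $\alpha'\tl(\alpha\tl\beta)$.
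\end{proof}

By (2), the class of $\alpha\tl\beta$ is monotone and countably additive in each variable, and $\delta_s\tl\beta=\delta_s*\beta$. In particular $\mu\ll\ol\mu$. The class $\ol\mu$ is symmetric, and we represent it by a symmetric probability measure.

The next lemma will be used to cancel the frequencies of a Connes cocycle.

\begin{lem}\label{lem:rectangle}
Let $\rho,\mu,\gamma$ be measures with $0\neq\gamma\ll\check\rho\tl(\rho\tl\mu)$. There are compact sets $A_1,A_2$ of positive $\rho$-measure such that $\gamma\not\perp\delta_s*\mu$ for every $s\in A_1-A_2$.
\end{lem}

\begin{proof}
Put $\theta=\rho\tl\mu$. Let $f_s,g_s\in L^1(\theta)_+$ be the densities of the $\theta$-absolutely continuous parts of $\delta_s*\mu$ and $\delta_s*\gamma$. They are measurable functions of $s$ with values in a separable Banach space.

By Lemma~\ref{lem:calculus}(2), $g_s\neq0$ on a set of positive $\rho$-measure. Choose $g\neq0$ in the $\rho$-essential range of $s\mapsto g_s$. Since $g\theta\ll\rho\tl\mu$, the same lemma shows that $\min(f_s,g)\neq0$ on a set of positive $\rho$-measure. Choose $f$ in the essential range of $s\mapsto f_s$ with $\min(f,g)\neq0$.

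The last condition is open in $(f,g)$. So there are compact sets $A_1,A_2$ of positive $\rho$-measure with $\min(f_{s_1},g_{s_2})\neq0$ whenever $s_i\in A_i$. Then $\delta_{s_1}*\mu\not\perp\delta_{s_2}*\gamma$, as required.
\end{proof}

Finally, a singular measure has very few non-singular translates. This is a classical theme in the spectral theory of non-singular transformations (see \cite{HMP91}). We prove the form that we need.

\begin{lem}\label{lem:rajchman}
If $\alpha$ is a Rajchman measure and $\beta$ is singular with respect to Lebesgue measure, then $\alpha\tl\beta=0$.
\end{lem}

\begin{proof}
We show that any $\gamma$ is singular to $\delta_s*\beta$ for $\alpha$-almost every $s$. We may assume that $\beta$ has compact support. Let $k_n$ be the uniform density on $[-\frac1n,\frac1n]$, and put $f_n=(\beta*k_n)^{1/2}$ and $g_n=(\gamma*k_n)^{1/2}$. Both sequences are bounded in $L^2(\R)$. The $f_n$ have a common compact support and tend to $0$ almost everywhere. So $f_n\to0$ in $L^1$, and $\widehat f_n\to0$ uniformly. Since $\widehat\alpha$ vanishes at infinity, Plancherel's theorem gives $\|\alpha*f_n\|_2\to0$, and therefore
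\[
\iint f_n(x-s)g_n(x)\,dx\,d\alpha(s)\longrightarrow0.
\]
By the Cauchy--Schwarz inequality, the inner integral is at least the Hellinger affinity of $\delta_s*\beta$ and $\gamma$. By Fatou's lemma this affinity is zero for $\alpha$-almost every $s$, and zero affinity means that the two measures are singular.
\end{proof}

\section{Rigidity of standard inclusions}\label{sec:rigidity}

In this section we assume that the standard inclusions of $\mu$ and $\nu$ are isomorphic, and we prove that $\nu\ll\ol\mu$ (see Theorem~\ref{thm:rigidity}). After identifying them, we have one inclusion $N\subset M$ and two free quasi-free states $\vphi$ and $\psi$ with
\[
(M,\vphi)=(N,\vphi)*\Gamma(H),\qquad(M,\psi)=(N,\psi)*\Gamma(K).
\]
Here $H=L^2(\mu;\ell^2)$, $K=L^2(\nu;\ell^2)$, $(N,\vphi)\cong\Gamma(H)$ and $(N,\psi)\cong\Gamma(K)$. By Lemmas~\ref{lem:irreducible} and~\ref{lem:connes}, the two conditional expectations onto $N$ coincide and
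\[
u_t:=[D\psi:D\vphi]_t\in N\qquad(t\in\R).
\]
The vectors $\Om_\vphi$ and $\Om_\psi$ both lie in $L^2(N)$. Let $\rho$ be a measure of maximal spectral type for $\Delta_{\vphi,\psi}^{it}$ on $L^2(M)$.

\subsection{Two decompositions into words}

It will be convenient for the letters of a word to lie in mutually orthogonal subspaces, so we first enlarge $M$. Fix $n\geq1$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and put $e_0=n^{-1/2}(e_1+\cdots+e_n)$ and $H^j=H\ot e_j$. Define
\[
\wt M=(N,\vphi)*\Gamma(H\ot\C^n),\qquad\wt N=(N,\vphi)*\Gamma(H\ot e_0^\perp).
\]
We embed $M$ in $\wt M$ through $H\cong H\ot e_0$, and extend $\psi$ to $\wt M$ using the expectation onto $N$. Two applications of Proposition~\ref{prop:amalgam} give $\wt M=\wt N*_NM$ and then
\[
(\wt M,\psi)=(\wt N,\psi)*\Gamma(K).
\]
So the space $\cH=L^2(\wt M)$ has two decompositions of the form \eqref{eq:words}.
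\begin{itemize}
\item The \emph{$\vphi$-words} have letters in $H\ot\C^n$ and coefficients in $L^2(N)$. We write $\ell(\eta)$ and $X(\eta)$ for the left creation operators and the generators of this decomposition.
\item The \emph{$\psi$-words} have letters in $K$ and coefficients in $L^2(\wt N)$. We write $\cH_k$ for the span of those with $k$ letters, and $r(\xi)$ for the right creation operators of this decomposition. The operator $r(\xi)$ commutes with $\wt N$, and its range is orthogonal to $L^2(N)$.
\end{itemize}
Unless we say otherwise, $\cH$ carries the group
\[
W_t=\Delta_{\vphi,\psi}^{it}=Ju_tJ\Delta_\vphi^{it}=u_t^*\Delta_\psi^{it}.
\]
Because $u_t\in N$, the group $W_t$ differs from $\Delta_\vphi^{it}$ only on the last coefficient of a $\vphi$-word. It differs from $\Delta_\psi^{it}$ only on the first coefficient of a $\psi$-word. Hence both maps
\[
L(\eta\ot v)=\ell(\eta)v,\qquad R(v\ot\xi)=r(\xi)v
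\]
are equivariant isometries. By \eqref{eq:modular}, concatenation of $\psi$-words
\begin{equation}\label{eq:concat}
\cH_k\ot K\ot\cH\to\cH,\qquad v\ot\xi\ot w\mapsto v\ot\xi\ot w,
\end{equation}
is also an equivariant isometry, provided that we use $W_t$ on $\cH_k$, $\Delta_{\psi,\vphi}^{it}$ on the third factor, and $\Delta_\vphi^{it}$ on the target.

The space of $k$-letter $\vphi$-words in $\cH$ consists of $n^k$ copies of the corresponding space in $L^2(M)$. So $W_t$ has spectral type $\rho$ for every $n$, and $\Delta_{\psi,\vphi}^{it}$ has type $\check\rho$. Since $L$ is equivariant, $\mu*\rho\ll\rho$. Putting $\theta=\rho\tl\mu$, Lemma~\ref{lem:calculus}(3) gives
\begin{equation}\label{eq:theta}
\mu\tl\theta\ll\ip\mu\tl\theta\sim(\ip\mu*\rho)\tl\mu\sim\theta.
\end{equation}

The commutator of $r(\xi)$ with a left multiplication is given by Voiculescu's free difference quotient \cite{Voi98}. In the following form it makes sense for every element of $\wt M$.

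\begin{lem}\label{lem:commutator}
Let $a\in\wt M$, $v\in\cH_k$ and $\xi\in K$, and let $b\in\cH$ have compact spectrum. Then
\[
\ip{[a,r(\xi)]v,b}=\ip{v\ot\xi\ot S_{\psi,\vphi}^*b,\ a^*\Om_\vphi},
\]
where the first vector on the right is the concatenation \eqref{eq:concat}.
\end{lem}

\begin{proof}
Since $S_{\psi,\vphi}^*=J\Delta_{\vphi,\psi}^{-1/2}$, the vector $b$ lies in its domain. Both sides are $\sigma$-weakly continuous in $a$. So we may assume that $a$ is a product of elements of $\wt N$ and generators $Y(\zeta)$ of $\Gamma(K)$. We have $[\wt N,r(\xi)]=0$ and
\[
[Y(\zeta),r(\xi)]v=\ip{\xi,S\zeta}\ip{v,\Om_\psi}\Om_\psi.
\]
Summing over the factorizations $a=a_1Y(\zeta)a_2$, we obtain
\begin{align*}
\ip{[a,r(\xi)]v,b}&=\sum\ip{v,a_2^*\Om_\psi}\ip{\xi,S\zeta}\ip{a_1\Om_\psi,b}\\
&=\sum\ip{v,a_2^*\Om_\psi}\ip{\xi,S\zeta}\ip{S_{\psi,\vphi}^*b,a_1^*\Om_\vphi}.
\end{align*}
For a $\psi$-word $w$, let $d(w)\in\cH\ot K\ot\cH$ be the sum of all ways of cutting $w$ at a letter. The map $d$ commutes with $\wt N$ acting on the left, $d(\Om_\vphi)=0$, and
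\[
d(Y(\zeta)w)=\Om_\psi\ot\zeta\ot w+(Y(\zeta)\ot1\ot1)\,d(w).
\]
Hence $d(a^*\Om_\vphi)=\sum a_2^*\Om_\psi\ot S\zeta\ot a_1^*\Om_\vphi$, and the sum above equals $\ip{v\ot\xi\ot S^*_{\psi,\vphi}b,\ d(a^*\Om_\vphi)}$. Since $d$ is the sum over $k$ of the adjoints of the maps \eqref{eq:concat}, this is the claimed formula.
\end{proof}

We also need two elementary ways of producing measures on the plane.

\begin{lem}\label{lem:measures}
Let $\cE,\cF,\cG$ be Hilbert spaces with strongly continuous unitary groups, and let $e\in\cE$ and $b\in\cF$.
\begin{enumerate}[\normalfont(1)]
\item For $z\in\cE\ot\cF$, the formula $m(A\times B)=\ip{z,E(A)e\ot E(B)b}$ defines a complex measure of norm at most $\|z\|\|e\|\|b\|$. It is absolutely continuous with respect to the product of the spectral measures of $e$ and $b$.

If, for all $e$ and $b$ of compact spectrum, the law of $x+y$ under $m$ is absolutely continuous with respect to a measure $\gamma$, then so is the spectral measure of $z$.
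\item Let $T\colon\cE\ot\cG\to\cF$ be an equivariant contraction and $w\in\cG$. The formula $m(A\times B)=\ip{T(E(-A)e\ot w),E(B)b}$ defines a complex measure of norm at most $\|e\|\|w\|\|b\|$, under which $x$ and $x+y$ are quasi-independent.
\end{enumerate}
\end{lem}

\begin{proof}
The first part of (1) is the spectral theorem for two commuting groups. The second part follows from $\ip{E(C)z,e\ot b}=m(\{x+y\in C\})$. The measure in (2) is the image under $(x,u)\mapsto(x,u-x)$ of the measure $A\times C\mapsto\ip{E(-A)e\ot E(C)w,T^*b}$, to which (1) applies.
\end{proof}

\subsection{Following a generator through a word}

We now come to the central step.

\begin{prop}\label{prop:twisted}
We have $\nu\ll\check\rho\tl(\rho\tl\mu)$.
\end{prop}

\begin{proof}
Fix $n\geq1$ and consider the following $W$-invariant spaces of $\vphi$-words:
\begin{align*}
\cA_j&=\text{closed span of all $\vphi$-words with letters in }H^1\oplus\cdots\oplus H^j&&(0\leq j\leq n),\\
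\cB_j&=L^2(N)\ot H^{j+1}\ot L^2(N)\ot\cdots\ot H^n\ot L^2(N)&&(0\leq j\leq n),\\
\cA_j^\circ&=\Om_\vphi\ot H^j\ot\cA_{j-1},\qquad\cC_j=\Om_\vphi\ot H^j\ot\cB_j&&(1\leq j\leq n).
\end{align*}
Thus $\cA_0=\cB_n=L^2(N)$. If $v$ lies in $\cA_j^\circ$ or $\cC_j$ and $e\in L^2(N)$, we write $e\cdot v$ for the vector obtained by replacing the initial $\Om_\vphi$ with $e$. Then $(a\Om_\vphi)\cdot v=av$ for $a\in N$, and this operation identifies $\cB_{j-1}$ with $L^2(N)\ot\cC_j$.

Call a vector \emph{good} if its spectral measure is absolutely continuous with respect to $\theta=\rho\tl\mu$. We prove the following statements, for all $\xi\in K$, by downward induction on $j\geq1$.
\begin{itemize}
\item[(b$_j$)] If $v\in\cA_j^\circ$, the component of $r(\xi)v$ in $\cB_j$ is good.
\item[(c$_j$)] If $v\in\cA_{j-1}$, the component of $r(\xi)v$ in $\cC_j$ is good.
\end{itemize}
Statement (b$_n$) holds because $r(\xi)v\perp L^2(N)$.

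\medskip\noindent
\underline{\textbf{Step 1:}} (b$_j$) implies (c$_j$). Let $\eta\in H^j$ and $b\in\cB_j$ have compact spectrum. No word in $\cB_j$ has a letter in $H^j$, so $X(\eta)b=\ell(\eta)b$. Since $X(\eta)^*=\ell(S\eta)+\ell(\eta)^*$, for \emph{every} $v\in\cH$ we have
\[
\ip{r(\xi)v,\ell(\eta)b}=\ip{r(\xi)\ell(S\eta)v,b}+\ip{r(\xi)\ell(\eta)^*v,b}+\ip{[X(\eta)^*,r(\xi)]v,b}.
\]
Replace $\eta$ by $E(A)\eta$ and $b$ by $E(B)b$. The four terms become functions of the rectangle $A\times B$, and the identity reads
\[
m=m_1+m_2+m_3.
\]
We examine them in turn.

By Lemma~\ref{lem:measures}(1), $m$ is a measure with $m\ll\mu\times\rho$. Since $SE(A)=E(-A)S$, Lemma~\ref{lem:measures}(2) shows that $m_1$ is a measure under which $x$ and $x+y$ are quasi-independent. Next,
\[
m_2(A\times B)=\ip{L^*v\ot\xi,\ E(A)\eta\ot E(B)R^*b},
\]
where the inner product is taken in $(H\ot\C^n)\ot(\cH\ot K)$. So $m_2$ is a measure by Lemma~\ref{lem:measures}(1). These three measures have norm at most a constant times $\|v\|$. Hence $m_3$ is a measure too, and the linear map $v\mapsto m_3$ is continuous in total variation.

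If $v\in\cH_k$, Lemma~\ref{lem:commutator} gives
\[
m_3(A\times B)=\ip{v\ot\xi\ot E(-B)S_{\psi,\vphi}^*b,\ E(A)X(\eta)\Om_\vphi}.
\]
Here $E(-B)$ refers to $\Delta_{\psi,\vphi}^{it}$ and $E(A)$ to $\Delta_\vphi^{it}$. Apply Lemma~\ref{lem:measures}(2) to the map \eqref{eq:concat}, with the two coordinates exchanged. It shows that $y$ and $x+y$ are quasi-independent under $m_3$. The spaces $\cH_k$ span a dense subspace of $\cH$, so by continuity in total variation this holds for all $v\in\cH$.

Now let $v\in\cA_{j-1}$. Then $\ell(E(A)\eta)^*v=0$, so $m_2=0$. Also $\ell(SE(A)\eta)v\in\cA_j^\circ$, so (b$_j$) shows that $m_1(A\times B)=0$ whenever $\theta(B)=0$. Thus the law of $y$ under $m_1$ is absolutely continuous with respect to $\theta$. Let $m_i'$ be the part of $m_i$ that is absolutely continuous with respect to $\mu\times\rho$. Then
\[
m=m_1'+m_3',\qquad m_1'\ll\mu\times\theta,\qquad m_3'\ll\mu\times\rho.
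\]
By Lemma~\ref{lem:calculus}(1), the law of $x+y$ is absolutely continuous with respect to $\mu\tl\theta$ under $m_1'$, and with respect to $\rho\tl\mu=\theta$ under $m_3'$. Statement (c$_j$) now follows from \eqref{eq:theta} and Lemma~\ref{lem:measures}(1).

\medskip\noindent
\underline{\textbf{Step 2:}} (c$_{j+1}$) implies (b$_j$) for $1\leq j<n$. The group $W_t$ acts on $\cB_j=L^2(N)\ot\cC_{j+1}$ as $\Delta_\vphi^{it}\ot W_t$. Let $v\in\cA_j^\circ$ and $b\in\cC_{j+1}$. Since $r(\xi)$ commutes with $N$, we have
\[
\ip{r(\xi)v,e\cdot b}=\ip{r(\xi)\big((S_{\vphi,\vphi}e)\cdot v\big),b}
\]
for $e\in N\Om_\vphi$. This subspace is a core for $S_{\vphi,\vphi}$, so the identity holds for all $e\in L^2(N)$ of compact $\Delta_\vphi$-spectrum. Consider the measure
\[
m(A\times B)=\ip{r(\xi)v,(E(A)e)\cdot E(B)b}.
\]
We have $m\ll\ip\mu\times\rho$. By the identity and Lemma~\ref{lem:measures}(2), $x$ and $x+y$ are quasi-independent under $m$. The vectors $(S_{\vphi,\vphi}E(A)e)\cdot v$ lie in $\cA_j$, so (c$_{j+1}$) shows that $m\ll\ip\mu\times\theta$. Hence the law of $x+y$ is absolutely continuous with respect to $\ip\mu\tl\theta\sim\theta$, and (b$_j$) follows.

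\medskip\noindent
\underline{\textbf{Step 3:}} The first coefficient. Let $z$ be the component of $r(\xi)\Om_\psi$ in $\cB_0=L^2(N)\ot\cC_1$. In this step we give $\cB_0$ the group $\Delta_\psi^{it}$, which acts on it as $\Delta_{\psi,\vphi}^{it}\ot W_t$. For $b\in\cC_1$ and $e\in L^2(N)$ of compact $\Delta_{\psi,\vphi}$-spectrum, we have as in Step~2
\[
\ip{r(\xi)\Om_\psi,e\cdot b}=\ip{r(\xi)S_{\psi,\vphi}e,b}.
\]
Under the measure $m(A\times B)=\ip{z,(E(A)e)\cdot E(B)b}$, the functions $x$ and $x+y$ are therefore quasi-independent. Since $S_{\psi,\vphi}E(A)e\in\cA_0$, statement (c$_1$) gives $m\ll\check\rho\times\theta$. It follows that the spectral measure of $z$ for $\Delta_\psi^{it}$ is absolutely continuous with respect to $\check\rho\tl\theta$.

\medskip
Suppose now that $\nu\not\ll\check\rho\tl\theta$. Choose $\xi\in K$, nonzero and of compact spectrum, whose spectral measure is singular to $\check\rho\tl\theta$. The vector $Y(\xi)\Om_\psi=r(\xi)\Om_\psi$ is a nonzero element of $L^2(M)\ominus L^2(N)$, and its spectral measure for $\Delta_\psi^{it}$ is that of $\xi$. For some $n\geq1$ it has a nonzero component among the $\vphi$-words of $L^2(M)$ with $n$ letters. Carry out the construction above with this $n$. Then $z$ is a copy of that component multiplied by $n^{-n/2}$, so $z\neq0$. But the spectral measure of $z$ is dominated by that of $\xi$. This contradicts Step~3.
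\end{proof}

\subsection{Cancelling the cocycle}

The measure $\rho$ depends on the isomorphism, and it may be continuous. To eliminate it we use that it occurs once on each side of $\mu$.

\begin{lem}\label{lem:difference}
If $A_1,A_2\subset\R$ are compact sets of positive $\rho$-measure, then $\ip\mu(A_1-A_2)>0$.
\end{lem}

\begin{proof}
We work in $L^2(M)$ with the group $W_t=\Delta_{\vphi,\psi}^{it}$, which implements $\sigma^\vphi$ on $M$ and $\sigma^\psi$ on $JMJ$. The subspace $\cL_i=E(A_i)L^2(M)$ is nonzero. Let $Jp_iJ$, with $p_i\in M$, be the projection onto the closed span of $M\cL_i$. It commutes with $W_t$, so $p_i\in M^\psi$. The algebra $JM^\psi J$ commutes with $W_t$ and with $M$, so it preserves this span. Thus $p_i$ is central in $M^\psi$, and $p_i=1$ by Lemma~\ref{lem:irreducible}. Consequently there are $w_i\in\cL_i$ for which the normal functional $\omega(a)=\ip{aw_2,w_1}$ on $M$ is nonzero.

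Write $(M,\vphi)=\Gamma(H\oplus H)$. For some $k\geq0$ and $R>0$, the functional $f\mapsto\omega(X(f))$ is nonzero on $(E([-R,R])(H\oplus H))^{\ot k}$. By \eqref{eq:haagerup} it is bounded, so it has the form $f\mapsto\ip{f,g}$ with $g\neq0$. The function
\[
t\mapsto\ip{U_t^{\ot k}f,g}=\ip{X(f)W_{-t}w_2,W_{-t}w_1}
\]
has spectrum in the compact set $A_1-A_2$ for every $f$. So the spectral measure of $g$ is carried by $A_1-A_2$. This measure is nonzero and absolutely continuous with respect to $\mu^{*k}$.
\end{proof}

\begin{thm}\label{thm:rigidity}
If the standard inclusions of $\mu$ and $\nu$ are isomorphic, then $\nu\ll\ol\mu$.
\end{thm}

\begin{proof}
Let $0\neq\gamma\ll\nu$. By Proposition~\ref{prop:twisted} and Lemma~\ref{lem:rectangle}, there are compact sets $A_1,A_2$ of positive $\rho$-measure with $\gamma\not\perp\delta_s*\mu$ for all $s\in A_1-A_2$. By Lemma~\ref{lem:difference}, this set has positive $\ip\mu$-measure. So $\gamma\not\perp\ol\mu$ by Lemma~\ref{lem:calculus}(2). Since $\gamma$ was arbitrary, $\nu\ll\ol\mu$.
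\end{proof}

\section{Absorption and classification}\label{sec:classification}

\subsection{Absorbing translates}

We now prove that the saturation can be added without changing the factor. For translation by atoms this goes back to \cite[Theorem 4.1]{HSV19}, and for absolutely continuous measures it is contained in \cite[Lemma 3.3]{Cha26}.

Fix a symmetric probability measure $\mu$, and let $(N,\vphi)=\Gamma(\mu,\aleph_0)$. In this subsection $r(\cdot)$ denotes the right creation operators on the Fock space $L^2(N)$ of $L^2(\mu;\ell^2)$. For any measure $\beta$ on $\R$, put
\[
\cL_\beta=L^2(N)\ot L^2(\beta)\ot\ell^2.
\]
This space carries the left action of $N$ on the first factor and the group $\Delta_\vphi^{it}\ot e^{it\,\cdot}\ot1$. Write $\gamma\preceq\beta$ if there is an equivariant $N$-modular isometry $\cL_\gamma\to\cL_\beta$. This relation is transitive, and it holds when $\gamma\ll\beta$. If $\gamma$ is a countable sum of measures $\gamma_k\preceq\beta$, then $\gamma\preceq\beta$. If $\gamma\preceq\beta\preceq\gamma$, the Schr\"oder--Bernstein theorem for projections gives an equivariant $N$-modular unitary.

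\begin{lem}\label{lem:onestep}
For every measure $\beta$ we have $\mu\tl\beta\preceq\beta$.
\end{lem}

\begin{proof}
Put $\gamma=\mu\tl\beta$ and $G=G(\mu,\beta)$. Let $f$ be the density, with respect to $\mu\times\gamma$, of the joint law of $(x,x+y)$ under $(\mu\times\beta)|_G$. Set
\[
G_n=\{(x,y)\in G:\ |x|\leq n,\ f(x,x+y)\leq n\}.
\]
Define equivariant maps $\Theta_n\colon L^2(\gamma)\to L^2(\mu)\ot L^2(\beta)$ and $\Theta_n'\colon L^2(\beta)\to L^2(\mu)\ot L^2(\gamma)$ by
\begin{align*}
(\Theta_n\zeta)(x,y)&=1_{G_n}(x,y)\,\zeta(x+y),\\
(\Theta_n'\zeta')(-x,z)&=e^{-x/2}\,1_{G_n}(x,z-x)\,f(x,z)\,\zeta'(z-x).
\end{align*}
Then $\Theta_n^*\Theta_n$ is multiplication by a function $h_n$, and $h_n\uparrow1$ almost everywhere for $\gamma$. Moreover $\|\Theta_n'\|^2\leq ne^n$. For $\zeta\in L^2(\gamma)$ and $\zeta'\in L^2(\beta)$, put
\[
c(x)=\int1_{G_n}(x,y)\,\zeta(x+y)\,\ol{\zeta'(y)}\,d\beta(y).
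\]
This function lies in $L^2(\mu)$ and has compact support. Pairing the second variable of $\Theta_n\zeta$ with $\zeta'$ gives $c$. By the definition of $f$, pairing the second variable of $\Theta_n'\zeta'$ with $\zeta$ gives $S^*c$.

Let $R_i\colon L^2(N)\ot L^2(\mu)\to L^2(N)$ be the isometry that appends a letter in the $i$-th coordinate of $L^2(\mu;\ell^2)$. Define
\[
C_{n,i}=(R_i\ot1)(1\ot\Theta_n),\qquad D_{n,i}=(R_i\ot1)(1\ot\Theta_n'),\qquad T_{n,i}=C_{n,i}+D_{n,i}^*.
\]
Each $T_{n,i}$ is a bounded equivariant map $L^2(N)\ot L^2(\gamma)\to L^2(N)\ot L^2(\beta)$. If $c_i$ is the copy of $c$ in the $i$-th coordinate, then
\[
\ip{T_{n,i}(v\ot\zeta),v'\ot\zeta'}=\ip{(r(c_i)+r(S^*c_i)^*)v,v'}=\ip{X'(c_i)v,v'}.
\]
Since $X'(c_i)\in N'$, the map $T_{n,i}$ is $N$-modular.

Suppose that $T_{n,i}w=0$ for all $n$ and $i$. For fixed $n$, the operators $D_{n,i}$ are uniformly bounded and have mutually orthogonal ranges. Hence
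\[
\|(1\ot h_n^{1/2})w\|=\|C_{n,i}w\|=\|D_{n,i}^*w\|\longrightarrow0\qquad(i\to\infty).
\]
Letting $n\to\infty$ gives $w=0$. So a suitably weighted direct sum of the $T_{n,i}$ is a bounded, injective, equivariant, $N$-modular map into $\cL_\beta$. Its polar part is an isometry with the same properties, and tensoring with $\ell^2$ gives $\gamma\preceq\beta$.
\end{proof}

\begin{thm}\label{thm:absorption}
There is a state-preserving isomorphism $\Gamma(\mu,\aleph_0)\cong\Gamma(\ol\mu,\aleph_0)$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:calculus}(3) and~\ref{lem:onestep},
\[
\mu^{*(k+1)}\tl\mu\sim\mu\tl(\mu^{*k}\tl\mu)\preceq\mu^{*k}\tl\mu\qquad(k\geq0).
\]
By induction $\mu^{*k}\tl\mu\preceq\mu$ for all $k$, so $\ol\mu\preceq\mu$. Since also $\mu\ll\ol\mu$, there is an equivariant $N$-modular unitary $V\colon\cL_\mu\to\cL_{\ol\mu}$.

Put $G_1=L^2(\mu;\ell^2)$ and $G_2=L^2(\ol\mu;\ell^2)$. Let $H_i=G_i\oplus\ol{G_i}$, with the conjugation that exchanges the two summands. These are the complexifications of the orthogonal representations of infinite multiplicity with spectral measures $\mu$ and $\ol\mu$. Define a unitary
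\[
L^2(N)\ot H_1\ot L^2(N)\to L^2(N)\ot H_2\ot L^2(N)
\]
to be $V\ot1$ on $L^2(N)\ot G_1\ot L^2(N)$ and $\cJ(V\ot1)\cJ$ on the complementary summand. It is bimodular and equivariant, and it intertwines the operators $\cJ$. By Lemma~\ref{lem:lifting},
\[
\Gamma(\mu,\aleph_0)*\Gamma(\mu,\aleph_0)\cong\Gamma(\mu,\aleph_0)*\Gamma(\ol\mu,\aleph_0)
\]
by a state-preserving isomorphism. The left side is $\Gamma(\mu,\aleph_0)$. The right side is $\Gamma(\ol\mu,\aleph_0)$, because $\mu\ll\ol\mu$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:absorption} gives (2)$\Rightarrow$(3). Taking the free product of a state-preserving isomorphism with itself gives (3)$\Rightarrow$(1).

Assume (1). By Theorem~\ref{thm:absorption}, the standard inclusion of $\nu$ is isomorphic to that of $\ol\nu$. So the standard inclusions of $\mu$ and $\ol\nu$ are isomorphic, and Theorem~\ref{thm:rigidity} gives $\ol\nu\ll\ol\mu$. By symmetry, $\ol\mu\sim\ol\nu$.
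\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The factor $\Gamma(\mu,\kappa)$ is the free product of $\kappa$ copies of $\Gamma(\mu,\aleph_0)$. So if $\kappa=\kappa'$ and $\ol\mu\sim\ol\nu$, Theorem~\ref{thm:B} gives a state-preserving isomorphism.

Conversely, suppose that $P=\Gamma(\mu,\kappa)=\Gamma(\nu,\kappa')$. Then $\kappa=\dim L^2(P)=\kappa'$. For $I\subset\kappa$, let $P_I$ and $Q_I$ be the subalgebras generated by the coordinates in $I$ of the first and the second description, respectively. If $a\in P$, the vector $a\Om$ involves only countably many coordinates. So $a\in P_I$ for some countable $I$, and likewise $a\in Q_{I'}$ for some countable $I'$. For countable $I$, the algebras $P_I$ and $Q_I$ are countably generated. Starting from any countable set, we can therefore find an increasing sequence of countable sets with
\[
P_{I_1}\subset Q_{I_2}\subset P_{I_3}\subset Q_{I_4}\subset\cdots.
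\]
Their union $I$ satisfies $P_I=Q_I$.

Apply this first to an infinite countable set, obtaining $I$. Apply it again to $I$ together with countably infinitely many new coordinates, obtaining $I'\supset I$. The inclusion
\[
P_I=Q_I\subset P_{I'}=Q_{I'}
\]
is the standard inclusion of $\mu$ and also that of $\nu$. By Theorem~\ref{thm:B}, $\ol\mu\sim\ol\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\lambda$ be a probability measure equivalent to Lebesgue measure, and let $\mu=\mu_{\rm s}+\mu_{\rm ac}$ be the Lebesgue decomposition. We have $\ip\mu=\delta_0+\alpha$ with $\alpha$ Rajchman. By Lemma~\ref{lem:rajchman},
\[
\ol\mu\sim\mu+\alpha\tl\mu_{\rm ac},\qquad\text{and}\qquad\alpha\tl\mu_{\rm ac}\ll\alpha*\mu_{\rm ac}\ll\lambda.
\]
If $\mu_{\rm ac}=0$, then $\ol\mu\sim\mu$. Otherwise the density of $\mu_{\rm ac}*\mu_{\rm ac}$ is positive near $0$, so $\lambda\ll\alpha$. By Fubini's theorem, every nonzero $\gamma\ll\lambda$ is non-singular to $\delta_s*\mu_{\rm ac}$ for a set of $s$ of positive Lebesgue measure. Hence $\alpha\tl\mu_{\rm ac}\sim\lambda$ and $\ol\mu\sim\mu_{\rm s}+\lambda$. The corollary now follows from Theorems~\ref{thm:A} and~\ref{thm:B}.
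\end{proof}

\begin{rem}\label{rem:examples}
Let $\Lambda$ be the group generated by the atoms of $\mu$, and let $\delta_\Lambda$ be a finite atomic measure whose set of atoms is $\Lambda$. Then
\[
\delta_\Lambda*\mu\ll\ol\mu\ll\sum_{k\geq1}2^{-k}\mu^{*k}.
\]
The two bounds are equivalent when the continuous part of $\mu$ satisfies $\mu_c*\mu_c\ll\mu_c$, and in particular when $\mu$ is purely atomic. In these cases the saturation is the invariant of \cite[Corollary B]{HSV19} and \cite{Shl97}.
\end{rem}

\begin{rem}\label{rem:separable}
Theorem~\ref{thm:B} suggests the conjecture that $\Gamma(\mu,\aleph_0)\cong\Gamma(\nu,\aleph_0)$ if and only if $\ol\mu\sim\ol\nu$. The ``if'' direction is Theorem~\ref{thm:absorption}. When one of the measures has an atom different from $0$, the converse follows from Theorem~\ref{thm:B} and \cite[Theorem A]{HSV19}. We have not proved the converse in general. Our argument needs the Connes cocycle to lie in a common proper free factor, because that is what makes $L$ and $R$ equivariant. At finite multiplicity the saturation is not an invariant of the factor, as the isomorphism $\Gamma(\lambda,1)\cong\Gamma(\frac12(\lambda+\delta_0),1)$ of \cite{Cha26} shows.
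\end{rem}

\end{document}
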